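\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Aq}{\mathcal{A}(\CP^2_q)}
\newcommand{\Oq}{\mathcal{A}(\SU_q(3))}
\newcommand{\Sq}{\mathcal{A}(\mathrm{S}^5_q)}
\newcommand{\za}{\triangleleft}
\newcommand{\wprod}{\wedge_q}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\diag}{\operatorname{diag}}

\title[ASD Connections on $\CP^2_q$: Curvature of One-Instantons]
{Anti-selfdual Connections on the\\ Quantum Projective Plane:\\
The Curvature of One-Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Andrea and Landi that their
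one-instantons on $\overline{\CP}{}^2_q$ are anti-selfdual. The instanton
module is the image of a monopole-antimonopole pair under a constant matrix.
This reduces the problem to inverting a $4\times 4$ matrix $1+tN$, where $N^2$
is a function times the identity. The result is a closed formula for the whole
curvature.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

On the complex projective plane with reversed orientation,
$\overline{\CP}{}^2$, the anti-selfdual (ASD) $\SU(2)$-connections of instanton
number one are known explicitly. Modulo gauge transformations they fill an open
cone, whose vertex is the sum of a monopole and an antimonopole
\cite{Buc86,Don84,Gro90}.

D'Andrea and Landi carried this picture over to the quantum projective plane.
They treated monopoles in \cite{DL10}. In \cite{DL15} they constructed
connections $\nabla_t$, $0\leq t<1$, on a rank $2$ module $L_1\oplus L_{-1}$,
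which form a generator of the cone. Their main theorem \cite[Thm.~4.6]{DL15}
says that each $\nabla_t$ is ASD on $\overline{\CP}{}^2_q$. This means that, in
the splitting
$$
\Omega^2=\Omega^{2,0}\oplus\Omega^{1,1}_v\oplus\Omega^{1,1}_s\oplus\Omega^{0,2}\;,
$$
the curvature has no component in $\Omega^{1,1}_v$. Their proof, the only one
we know of, is an appendix of sixteen lemmas and corollaries. There a
normalized frame is differentiated, functions are commuted past forms, and the
selfdual terms are shown to cancel, entry by entry, through identities between
$q$-derivatives.

We prove the theorem without these computations, by showing that the curvature is
$$
F=\frac{1-t^2}{1-t^2q^2x}\;\rho
\begin{pmatrix}
\omega_q & -tq\,z_1^*\,\sigma \\[2pt]
-tq\,z_1\,\bar\sigma & -q^{1+\frac32 s}\,\omega_q
\end{pmatrix}\rho \;.
$$
Here $z_1$ is a coordinate on the covering quantum sphere, $x=z_1^*z_1$, $\rho$
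is a diagonal matrix of functions of $x$, and $s=\pm1$ is a parameter of the
calculus. The K\"ahler form $\omega_q$ spans $\Omega^{1,1}_s$, and
$\sigma,\bar\sigma$ have types $(2,0)$ and $(0,2)$. So every entry is ASD.

The starting point is that the frame of $\nabla_t$ comes from the
monopole-antimonopole frame by applying a constant invertible matrix $M$ and
normalizing. The Leibniz rule then expresses $F$ through constant one-forms and
the inverse of a $4\times4$ block of $(M^\dag M)^{-1}$, written in a unitary
frame (Lemma~\ref{lem:F}). Up to a constant this block is $1+tN$, with $N$
off-diagonal and $N^2=q^2x$ (Lemma~\ref{lem:H}). We never have to compute the
derivative of a square root.

Writing a curvature in terms of the inverse Gram matrix of a complementary frame
is the standard device of the ADHM construction \cite{ADHM78,Ati79}, whose
classical version for the projective plane is due to Buchdahl and Donaldson
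\cite{Buc86,Don84}. The construction has been adapted to other noncommutative
spaces, for instance in \cite{FJ02,BL09}. For instantons on $\mathrm{S}^4$
obtained by moving a frame with a constant matrix, see \cite{Lan00}. Our
contribution is to put the connections of \cite{DL15} in this form and to
compute the Gram matrix. From \cite{DL10,DL15} we take only the setting, which
is recalled below.

\medskip
\noindent{\bf Notations.}\\
We fix $0<q<1$ and set $[2]=q+q^{-1}$. For a matrix $A$ over a $*$-algebra,
$A^\T$ is the transpose and $A^\dag$ the conjugate transpose. Identity matrices
are written $1$. Numbered references to \cite{DL15} follow its second arXiv
version.

\section{The quantum projective plane and its monopole bundles}

\subsection{The quantum group and its quotients}
We collect the standard facts that we need about the Hopf $*$-algebra $\Oq$
\cite[Ch.~9]{KS97}. Its generators $u^a_j$, with $a,j=1,2,3$, satisfy
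\begin{equation}\label{eq:rel}
\begin{aligned}
u^a_ju^a_k&=q\,u^a_ku^a_j\;, & u^a_ju^b_j&=q\,u^b_ju^a_j\;,\\
[u^a_k,u^b_j]&=0\;, & [u^a_j,u^b_k]&=(q-q^{-1})\,u^a_ku^b_j\;,
\end{aligned}
\end{equation}
for $a<b$ and $j<k$, and have quantum determinant $1$. The orthogonality
relations say that the two matrices $u$ and $v$ with entries
$$
u_{aj}:=u^a_j\;,\qquad v_{ja}:=q^{a-j}u^a_j
$$
are unitary. The involution is given by quantum cofactors. Writing
$z_j:=u^3_j$, we have in particular
\begin{equation}\label{eq:minor}
u^1_2u^2_3-q\,u^1_3u^2_2=q^2z_1^*\;.
\end{equation}
By \eqref{eq:rel}, $z_1$ commutes with the left hand side. We set
$$
x:=z_1^*z_1=z_1z_1^*\;.
$$
The $z_j$ generate the $*$-algebra $\Sq$, and the products $z_j^*z_k$ generate
its subalgebra $\Aq$.

The generators $K_i,E_i,F_i$ ($i=1,2$) of $\mathcal{U}_q(\mathfrak{su}(3))$ act
on $\Oq$ from the right by
$$
u^a_j\za K_i=q^{\frac12(\delta_{a,i+1}-\delta_{a,i})}u^a_j\;,\qquad
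u^a_j\za E_i=\delta_{a,i+1}u^i_j\;,\qquad
u^a_j\za F_i=\delta_{a,i}u^{i+1}_j\;.
$$
The $K_i$ act as automorphisms. For $f,g\in\Oq$ and $X\in\{E_i,F_i\}$,
\begin{gather}
(fg)\za X=(f\za X)(g\za K_i)+(f\za K_i^{-1})(g\za X)\;,\label{eq:cop}\\
f^*\za K_i=(f\za K_i^{-1})^*,\quad
f^*\za E_i=-q(f\za F_i)^*,\quad
f^*\za F_i=-q^{-1}(f\za E_i)^*.\label{eq:star}
\end{gather}
Elements of $\Sq$ are fixed by $K_1$ and annihilated by $E_1$ and $F_1$.

\subsection{The bundles and a unitary frame}
The monopole and antimonopole bundles are the right modules
$L_1=\sum_jz_j\,\Aq$ and $L_{-1}=\sum_jz_j^*\,\Aq$. Consider the unitary
$6\times6$ matrix
$$
W:=\begin{pmatrix}u^\dag&0\\0&v\end{pmatrix}.
$$
Let $Y$ consist of its columns $3,6$, and $Z$ of its columns $1,2,4,5$. The two
columns of $Y$ are thus $(z_1^*,z_2^*,z_3^*,0,0,0)^\T$ and
$(0,0,0,q^2z_1,qz_2,z_3)^\T$, and
\begin{equation}\label{eq:YZ}
Y^\dag Y=1\;,\qquad Z^\dag Z=1\;,\qquad Y^\dag Z=0\;,\qquad YY^\dag+ZZ^\dag=1\;.
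\end{equation}
The projection $\Pi:=YY^\dag$ has entries in $\Aq$, and $\eta\mapsto Y\eta$
identifies $L_1\oplus L_{-1}$ with $\Pi\,\Aq^6$.

\section{Differential forms}

\subsection{The calculus and the ASD condition}
We use the differential graded algebra $(\Omega^\bullet,\dd)$ of \cite{DL10},
with $\Omega^0=\Aq$, normalized as in \cite[Sec.~3]{DL15}. Forms of type
$(i,j)$, possibly with coefficients in a line bundle, are elements of
$\Oq\otimes V^{i,j}$, where
$$
V^{1,0}\simeq V^{0,1}\simeq\C^2\;,\qquad V^{2,0}\simeq V^{0,2}\simeq\C\;,\qquad
V^{1,1}=V^{1,1}_v\oplus V^{1,1}_s\simeq\C^3\oplus\C\;.
$$
They multiply by $(f\alpha)\wprod(g\beta)=fg\,(\alpha\wprod\beta)$, for
$f,g\in\Oq$ and $\alpha,\beta\in V^{\bullet,\bullet}$. In particular, the
vectors of $V^{\bullet,\bullet}$ commute with functions. The two products with
values in $V^{1,1}$ are
\begin{equation}\label{eq:wedge}
\alpha\wprod\beta=
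\begin{cases}
\bigl(c_1\mu_1(\alpha\otimes\beta),\;c_2\mu_0(\alpha\otimes\beta)\bigr)
&\text{on }V^{0,1}\times V^{1,0},\\[3pt]
\bigl(-q^{\frac12s}c_1\mu_1(\alpha\otimes\beta),\;
q^{-\frac32s}c_2\mu_0(\alpha\otimes\beta)\bigr)
&\text{on }V^{1,0}\times V^{0,1},
\end{cases}
\end{equation}
where
\begin{align*}
\mu_0(\alpha\otimes\beta)&=[2]^{-\frac12}
\bigl(q^{\frac12}\alpha_1\beta_2-q^{-\frac12}\alpha_2\beta_1\bigr)\;,\\
\mu_1(\alpha\otimes\beta)&=\bigl(\alpha_1\beta_1,\;[2]^{-\frac12}
(q^{-\frac12}\alpha_1\beta_2+q^{\frac12}\alpha_2\beta_1),\;\alpha_2\beta_2\bigr)\;.
\end{align*}
The values of the non-zero real constants $c_1,c_2$ and of the sign $s=\pm1$
will not matter. On $\overline{\CP}{}^2_q$, a two-form is \emph{ASD} when its
component in $V^{1,1}_v$ is zero. A connection is ASD when all entries of its
curvature are.

On functions, $\dd=\partial+\bar\partial$ with
\begin{equation}\label{eq:d}
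\partial f=\ii q^{-\frac32}\binom{f\za E_2}{f\za E_2E_1}\;,\qquad
\bar\partial f=\ii\binom{f\za F_2F_1}{f\za F_2}\;,
\end{equation}
of types $(1,0)$ and $(0,1)$. These expressions make sense on all of $\Sq$,
where \eqref{eq:cop} gives
\begin{equation}\label{eq:tw}
\dd(fg)=(\dd f)(g\za K_2)+(f\za K_2^{-1})\,\dd g\;.
\end{equation}
On $\Aq$, which is fixed by $K_2$, this is the ordinary Leibniz rule.

\subsection{A coframe and the K\"ahler form}
We choose bases $e_1,e_2$ of $V^{1,0}$ and $\bar e_1,\bar e_2$ of $V^{0,1}$,
the bar being only a label for the type:
$$
e_1=\ii q^{-1}\tbinom01\;,\quad e_2=\ii q^{-1}\tbinom10\;,\qquad
\bar e_1=\ii q^{-\frac32}\tbinom10\;,\quad
\bar e_2=-\ii q^{-\frac12}\tbinom01\;.
$$
Then \eqref{eq:d} and \eqref{eq:star} give
\begin{equation}\label{eq:dz}
\dd z_j=q^{-\frac12}\sum\nolimits_{a=1}^2u^a_j\,e_a\;,\qquad
\dd z_j^*=q^{-\frac12}\sum\nolimits_{a=1}^2(u^a_j)^*\,\bar e_a\;.
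\end{equation}
The curvature will involve four constant two-forms:
\begin{equation}\label{eq:four}
\begin{aligned}
\omega_q&:=e_1\wprod\bar e_1+e_2\wprod\bar e_2\;, &
\sigma&:=e_1\wprod e_2-q\,e_2\wprod e_1\;,\\
\omega_q'&:=q^2\,\bar e_1\wprod e_1+\bar e_2\wprod e_2\;, &
\bar\sigma&:=\bar e_2\wprod\bar e_1-q\,\bar e_1\wprod\bar e_2\;.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:asd}
The forms \eqref{eq:four} are ASD, and $\omega_q'=-q^{1+\frac32s}\omega_q$.
\end{lemma}

\begin{proof}
The forms $\sigma$ and $\bar\sigma$ have types $(2,0)$ and $(0,2)$. Let
$\kappa:=q\tbinom10\otimes\tbinom01-\tbinom01\otimes\tbinom10$, so that
$\mu_1(\kappa)=0$ and $\mu_0(\kappa)=q^{\frac12}[2]^{\frac12}$. Since
$$
e_1\otimes\bar e_1+e_2\otimes\bar e_2=q^{-\frac52}\kappa\;,\qquad
q^2\,\bar e_1\otimes e_1+\bar e_2\otimes e_2=-q^{-\frac32}\kappa\;,
$$
we get from \eqref{eq:wedge} that
$\omega_q=\bigl(0,\,q^{-2-\frac32s}c_2[2]^{\frac12}\bigr)$ and
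$\omega_q'=\bigl(0,\,-q^{-1}c_2[2]^{\frac12}\bigr)$.
\end{proof}

The value found for $\omega_q$ is that of the K\"ahler form of \cite{DL15}.

\section{One-instantons and their curvature}

\subsection{The monopole-antimonopole pair}
The only differential that we have to compute is that of $\Pi$.

\begin{lemma}\label{lem:dPi}
One has $\dd\Pi=Z\,\Xi\,Y^\dag+Y\,\Xi'\,Z^\dag$, where
$$
\Xi:=\begin{pmatrix}\bar e_1&0\\ \bar e_2&0\\ 0&qe_1\\ 0&e_2\end{pmatrix},
\qquad
\Xi':=\begin{pmatrix}e_1&e_2&0&0\\ 0&0&q\bar e_1&\bar e_2\end{pmatrix}.
$$
\end{lemma}

\begin{proof}
The matrix $\Pi$ is block diagonal, and its two blocks have entries $z_j^*z_k$
and $v_{j3}v_{k3}^*=q^{6-j-k}z_jz_k^*$. Since $z_j\za K_2=q^{\frac12}z_j$ and
$z_j^*\za K_2=q^{-\frac12}z_j^*$, equations \eqref{eq:tw} and \eqref{eq:dz} give
\begin{align*}
\dd(z_j^*z_k)&=\sum\nolimits_{a=1}^2
\bigl((u^a_j)^*z_k\,\bar e_a+z_j^*u^a_k\,e_a\bigr)\;,\\
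\dd(v_{j3}v_{k3}^*)&=\sum\nolimits_{a=1}^2q^{2-a}
\bigl(v_{ja}v_{k3}^*\,e_a+v_{j3}v_{ka}^*\,\bar e_a\bigr)\;.
\end{align*}
These are the two blocks of the stated identity.
\end{proof}

\subsection{The connections $\nabla_t$}
As in \cite[Sec.~4.2]{DL15}, the algebra, the modules and the forms are now
enlarged by the power series in $x$ with radius of convergence greater than
$1$. These converge in the universal $C^*$-algebra $C(\SU_q(3))$, because
$0\leq x\leq1$, and $\dd$ is applied to them term by term.

\begin{rem}
This convention is consistent. The Peter--Weyl projections have finite rank,
are norm continuous, and commute with $\dd$ because the calculus is covariant.
They separate the elements of $C(\SU_q(3))$, since the Haar state is faithful
on this $C^*$-algebra \cite{Nag93}. Hence $\dd$ is closable, and the Leibniz
rule and $\dd^2=0$ pass to its closure. The series to be differentiated below
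have terms $fx^ng\in\Aq$, with fixed $f,g\in\Sq$, and geometrically decaying
coefficients. They are in the domain of the closure, as $\|\dd(fx^ng)\|=O(n)$
by \eqref{eq:tw}.
\end{rem}

Let $t=\sin2\theta$ with $0\leq\theta<\pi/4$. The frame of \cite{DL15}, denoted
$\widetilde\Psi$ there, is
$$
\Psi:=\begin{pmatrix}
\cos2\theta\,z_1^*&0\\
\cos\theta\,z_2^*&-\sin\theta\,z_3\\
\cos\theta\,z_3^*&q\sin\theta\,z_2\\
0&q^2\cos2\theta\,z_1\\
\sin\theta\,z_3^*&q\cos\theta\,z_2\\
\sin\theta\,z_2^*&-\cos\theta\,z_3
\end{pmatrix}\rho\;,\qquad
\rho:=\begin{pmatrix}(1-t^2x)^{-\frac12}&0\\0&(1-t^2q^4x)^{-\frac12}\end{pmatrix}.
$$
It factorizes as
$$
\Psi=MY\rho\;,\qquad
M:=\begin{pmatrix}
\cos2\theta&0&0&0&0&0\\
0&\cos\theta&0&0&0&-\sin\theta\\
0&0&\cos\theta&0&\sin\theta&0\\
0&0&0&\cos2\theta&0&0\\
0&0&\sin\theta&0&\cos\theta&0\\
0&\sin\theta&0&0&0&-\cos\theta
\end{pmatrix}.
$$
Taking scalar products of the columns of $M$, we find
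\begin{equation}\label{eq:MM}
M^\dag M=\begin{pmatrix}1-t^2D&-tJ\\-tJ^\T&1-t^2D\end{pmatrix},
\end{equation}
where
$$
D:=\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
J:=\begin{pmatrix}0&0&0\\0&0&1\\0&-1&0\end{pmatrix}.
$$
Since $JJ^\T=J^\T J=1-D$ and $DJ=JD=0$, the matrix $M$ is invertible, with
\begin{equation}\label{eq:inv}
(M^\dag M)^{-1}=\frac1{1-t^2}\begin{pmatrix}1&tJ\\tJ^\T&1\end{pmatrix}.
\end{equation}

From \eqref{eq:MM} and $z_2z_3=qz_3z_2$ we get
$Y^\dag M^\dag MY=\diag(1-t^2x,\,1-t^2q^4x)$. Thus $\Psi^\dag\Psi=1$ and
$P:=\Psi\Psi^\dag$ is a projection. The connection on $L_1\oplus L_{-1}$ is
defined by
$$
\nabla_t\eta:=\Psi^\dag\dd(\Psi\eta)\;.
$$
Using $\Psi\eta=P\Psi\eta$ and $P(\dd P)P=0$, one has as usual
$\nabla_t^2\eta=\Psi^\dag\dd P\wprod\dd(P\Psi\eta)=F\eta$, with
$$
F:=\Psi^\dag(\dd P\wprod\dd P)\Psi\;.
$$

\begin{thm}\label{thm}
The connection $\nabla_t$ is ASD on $\overline{\CP}{}^2_q$ for every
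$0\leq t<1$. Its curvature is
\begin{equation}\label{eq:main}
F=\frac{1-t^2}{1-t^2q^2x}\;\rho
\begin{pmatrix}
\omega_q & -tq\,z_1^*\,\sigma \\[2pt]
-tq\,z_1\,\bar\sigma & \omega_q'
\end{pmatrix}\rho\;.
\end{equation}
\end{thm}

The proof rests on two lemmas about the $4\times4$ matrix
$$
H:=Z^\dag(M^\dag M)^{-1}Z\;.
$$

\begin{lemma}\label{lem:H}
The matrix $H$ is invertible, and
$$
H^{-1}=\frac{1-t^2}{1-t^2q^2x}\,(1-tN)\;,\qquad
N:=q\begin{pmatrix}0&z_1^*\,\varepsilon\\ z_1\,\varepsilon^\T&0\end{pmatrix},
\qquad
\varepsilon:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:inv} and the unitarity of $u$ and $v$,
$$
(1-t^2)H=\begin{pmatrix}1&tB\\tB^\dag&1\end{pmatrix},
$$
where $B$ is the upper left $2\times2$ block of $uJv$. Explicitly,
$$
B_{ab}=q^{b-3}\bigl(u^a_2u^b_3-q\,u^a_3u^b_2\bigr)\;,\qquad a,b=1,2\;.
$$
From \eqref{eq:rel} we get $B_{11}=B_{22}=0$ and
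$$
u^2_2u^1_3-q\,u^2_3u^1_2=-q\bigl(u^1_2u^2_3-q\,u^1_3u^2_2\bigr)\;.
$$
Hence \eqref{eq:minor} gives $B_{12}=-B_{21}=qz_1^*$, that is,
$(1-t^2)H=1+tN$. As $z_1$ is normal and $\varepsilon$ is orthogonal,
$N^2=q^2x$. Therefore $(1+tN)(1-tN)=1-t^2q^2x$, which is invertible and
commutes with $N$.
\end{proof}

\begin{lemma}\label{lem:F}
One has $F=\rho\,\bigl(\Xi'\wprod H^{-1}\Xi\bigr)\,\rho$.
\end{lemma}

\begin{proof}
From $P\Psi=\Psi$ we have $PMY=MY$. Hence $PM\Pi=M\Pi$ and
$\Pi M^\dag P=\Pi M^\dag$. As $M$ is constant, the Leibniz rule gives
$$
(\dd P)M\Pi=(1-P)M\,\dd\Pi\;,\qquad
\Pi M^\dag\dd P=(\dd\Pi)M^\dag(1-P)\;.
$$
Multiply the first identity by $Y\rho$ on the right, and the second by
$\rho Y^\dag$ on the left. By Lemma~\ref{lem:dPi} and \eqref{eq:YZ},
$$
(\dd P)\Psi=(1-P)MZ\,\Xi\,\rho\;,\qquad
\Psi^\dag\dd P=\rho\,\Xi'Z^\dag M^\dag(1-P)\;.
$$
Thus $F=\rho\,(\Xi'\wprod G\,\Xi)\,\rho$ with $G:=Z^\dag M^\dag(1-P)MZ$, and it
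remains to see that $GH=1$. Since $(1-P)MY=0$, we have
$(1-P)MZZ^\dag=(1-P)M$. Moreover $P(M^\dag)^{-1}Z=\Psi\rho\,Y^\dag Z=0$.
Therefore
\[
GH=Z^\dag M^\dag(1-P)M(M^\dag M)^{-1}Z
=Z^\dag M^\dag(1-P)(M^\dag)^{-1}Z=Z^\dag Z=1\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Multiplying out and comparing with \eqref{eq:four}, we get
$$
\Xi'\wprod\Xi=\begin{pmatrix}\omega_q&0\\0&\omega_q'\end{pmatrix},\qquad
\Xi'\wprod N\,\Xi=q\begin{pmatrix}0&z_1^*\,\sigma\\z_1\,\bar\sigma&0\end{pmatrix}.
$$
Functions of $x$ commute with $\rho$ and with the constant matrix $\Xi'$, so
Lemmas~\ref{lem:H} and~\ref{lem:F} give \eqref{eq:main}. Each entry of
\eqref{eq:main} is a function times one of the forms \eqref{eq:four}, and these
are ASD by Lemma~\ref{lem:asd}.
\end{proof}

\section{Comparison with the classical instantons}

For $t=0$, formula \eqref{eq:main} reads
$F=\diag(\omega_q,\,-q^{1+\frac32s}\omega_q)$. These are the monopole and
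antimonopole curvatures recorded in \cite[Prop.~4.2]{DL15}. Setting $q=1$
instead, it becomes
$$
F=\frac{1-t^2}{(1-t^2x)^2}
\begin{pmatrix}\omega_1&-t\,z_1^*\,\sigma\\-t\,z_1\,\bar\sigma&-\omega_1\end{pmatrix}.
$$
As $t\to1$, this curvature blows up where $x=1$, that is at the point
$[1,0,0]$, and tends to zero elsewhere. There is no such blow-up for $q<1$.
Indeed $(1-t^2)\|\rho\|^2\leq1$ and $1-t^2q^2x\geq1-q^2$, so the coefficients of
the four forms in \eqref{eq:main} have norm at most $(1-q^2)^{-1}$, uniformly
in $t$.

\begin{thebibliography}{99}

\bibitem{Ati79}
M.F.~Atiyah, \textit{Geometry of Yang--Mills fields}, Lezioni Fermiane, Scuola
Normale Superiore, Pisa, 1979.

\bibitem{ADHM78}
M.F.~Atiyah, V.G.~Drinfeld, N.J.~Hitchin and Yu.I.~Manin,
\textit{Construction of instantons}, Phys. Lett. A 65 (1978) 185--187.

\bibitem{BL09}
S.~Brain and G.~Landi, \textit{Families of monads and instantons from a
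noncommutative ADHM construction}, arXiv:0901.0772.

\bibitem{Buc86}
N.P.~Buchdahl, \textit{Instantons on $\mathrm{CP}_2$}, J. Diff. Geom. 24 (1986)
19--52.

\bibitem{DL10}
F.~D'Andrea and G.~Landi, \textit{Anti-selfdual connections on the quantum
projective plane: monopoles}, Commun. Math. Phys. 297 (2010) 841--893.

\bibitem{DL15}
F.~D'Andrea and G.~Landi, \textit{Anti-selfdual connections on the quantum
projective plane: instantons}, Commun. Math. Phys. 333 (2015) 505--540;
arXiv:1305.1246v2.

\bibitem{Don84}
S.K.~Donaldson, \textit{Vector bundles on the flag manifold and the Ward
correspondence}, in Geometry Today, Progress in Math. 60, Birkh\"auser, 1985,
pp.~109--119.

\bibitem{FJ02}
I.~Frenkel and M.~Jardim, \textit{Quantum instantons with classical moduli
spaces}, arXiv:math/0205118.

\bibitem{Gro90}
D.~Groisser, \textit{The geometry of the moduli space of $\mathrm{CP}^2$
instantons}, Invent. Math. 99 (1990) 393--409.

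\bibitem{KS97}
A.~Klimyk and K.~Schm\"udgen, \textit{Quantum groups and their
representations}, Springer, 1997.

\bibitem{Lan00}
G.~Landi, \textit{Deconstructing monopoles and instantons}, Rev. Math. Phys. 12
(2000) 1367--1390; arXiv:math-ph/9812004.

\bibitem{Nag93}
G.~Nagy, \textit{On the Haar measure of the quantum $\SU(N)$ group}, Commun.
Math. Phys. 153 (1993) 217--228.

\end{thebibliography}

\end{document}
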